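\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^1}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\numberwithin{equation}{section}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{lem}[thm]{LEMMA}
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{cor}[thm]{COROLLARY}


\begin{document}
\title[Small-time global control of the heat flow]{Small-time global controllability of the heat flow from a circle to symmetric spaces and to manifolds with a neck}
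\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the harmonic map heat flow from a circle to a closed Riemannian manifold, controlled on an arbitrarily small arc. For round spheres, Coron and Xiang proved global controllability to harmonic maps in a time depending on the initial energy. We show that, for every compact symmetric space, every state can be driven in arbitrarily small time exactly onto every trajectory in its homotopy class. We also prove small-time global controllability to harmonic maps whenever the target contains one closed geodesic satisfying a strict stability condition. On every closed manifold of dimension at least two, this covers a $C^2$-open and $C^1$-dense set of metrics. For an arbitrary target, a time logarithmic in the energy is sufficient.
\end{abstract}
\subjclass[2020]{35K58, 58E20, 93B05, 93C20}
\thanks{\textit{Keywords.} Harmonic map heat flow, small-time global controllability, symmetric space, closed geodesic, return method.}
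\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $\N$ be a smooth closed connected Riemannian manifold, isometrically embedded in a Euclidean space. The harmonic map heat flow deforms a loop $u:\T=\R/2\pi\mathbb Z\to\N$ along the steepest descent of its energy $E(u)=\int_{\T}|u_x|^2dx$. Its steady states, the harmonic maps, are the constants and the closed geodesics. Given a nonempty open set $\omega\subset\T$, we study the controlled equation
\begin{equation}\label{eq:control}
u_t-\nabla_xu_x=\mathbf 1_\omega f^{u^\perp},\qquad u(0,\cdot)=u_0\in H^1(\T;\N),
\end{equation}
where $\nabla$ is the covariant derivative and $f^{u^\perp}$ is the component of $f$ tangent to $\N$ at $u$. The solution with $f=0$ is denoted by $S(t)u_0$. It is global, continuous in $H^1$, and smooth for $t>0$; see \cite{Ott,CX}. No control can change the homotopy class of the loop.

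The global study of \eqref{eq:control} was initiated by Coron and Xiang \cite{CX}. For $\N=\mathbb S^k$, $k\ge2$, they proved that any state of energy at most $M$ can be driven to any harmonic map in some time $T(M)$ \cite[Theorem 1.14]{CX}. For a general target they connected homotopic \emph{harmonic maps} in arbitrarily small time \cite[Theorem 1.13]{CX}. They asked whether global controllability holds in small time, and what happens for other targets. For wave maps from a circle, Coron, Krieger and Xiang \cite{CKX} later proved that large-time controllability is equivalent to homotopy. Other control problems for geometric parabolic flows concern external fields \cite{Liu}, low-mode forcing \cite{MFH}, the Landau--Lifshitz--Gilbert equation \cite{JT}, and blow-up on the disk \cite{Xiang}.

\subsection{The main results}

\subsubsection{\textbf{Symmetric targets: small-time controllability to all trajectories}}
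The first theorem removes the waiting time, replaces harmonic maps by arbitrary trajectories, and enlarges the class of targets.

\begin{thm}\label{thm:sym}
Let $\N$ be locally symmetric with nonnegative sectional curvature. Let $T,T_1>0$ and let $u_0,u_1\in H^1(\T;\N)$ be homotopic. There is a control $f\in C_c^\infty((0,T)\times\omega)$ such that the solution of \eqref{eq:control} satisfies $u(T)=S(T_1)u_1$.

In particular, every harmonic map homotopic to $u_0$ is reachable at time $T$, and the $H^1$-closure of the set of states reachable at time $T$ is the whole homotopy class of $u_0$.
\end{thm}

This applies to all compact symmetric spaces, such as spheres, projective spaces, Grassmannians and compact Lie groups with a bi-invariant metric. The closure cannot be omitted, since $u(T)$ is smooth outside $\overline\omega$.

\subsubsection{\textbf{Targets without symmetry}}
The second theorem only makes an assumption along one curve.

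\begin{defn}
Let $\dim\N\ge2$, let $\Gamma$ be a closed unit speed geodesic, and let $K_+(s)$ be the largest sectional curvature of a plane containing $\dot\Gamma(s)$. We call $\Gamma$ a \emph{neck} if the first periodic eigenvalue of $-\frac{d^2}{ds^2}-K_+(s)$ is positive.
\end{defn}

This holds if $K_+<0$, as on the waist of a dumbbell or the inner equator of a standard torus in $\R^3$. On an orientable surface it means exactly that the second variation of length is positive definite.

\begin{thm}\label{thm:neck}
Assume that $\N$ has a neck. For every $T>0$, every $u_0\in H^1(\T;\N)$ and every harmonic map $u_f$ homotopic to $u_0$, there is $f\in C_c^\infty((0,T)\times\omega)$ such that the solution of \eqref{eq:control} satisfies $u(T)=u_f$.
\end{thm}

\begin{cor}\label{cor:generic}
On every closed connected manifold of dimension at least two, the conclusion of Theorem \ref{thm:neck} holds for a $C^2$-open and $C^1$-dense set of smooth metrics. On a surface of nonpositive Euler characteristic this set is $C^\infty$-dense.
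\end{cor}

\subsubsection{\textbf{Arbitrary targets}}

\begin{thm}\label{thm:log}
For every $\N$ there is $C=C(\N,\omega)$ such that the conclusion of Theorem \ref{thm:neck} holds whenever $T\ge C+2\log(1+E(u_0))$.
\end{thm}

\subsection{The strategy for the proofs}
In the spirit of Coron's return method \cite{Coron}, we pass through states of very large energy. Large fronts have been used in this way for the Burgers equation \cite{Cha,Mar}. From \cite{CX} we take two ideas: along a geodesic the flow is the linear heat equation, and a solution on an interval can be closed up inside $\omega$. The proof of Theorem \ref{thm:sym} has four steps.
\begin{itemize}
\item[Step 1.] \emph{Straighten the curve.} A front of large speed crosses the given solution and leaves behind a long curve lying in a flat of the target.
\item[Step 2.] \emph{Move between flats}, by linear controllability.
\item[Step 3.] \emph{Encode the final state.} The modulations of a rapidly traversed geodesic obey a Cauchy--Riemann type equation, which lets us prescribe them approximately.
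\item[Step 4.] \emph{Collapse.} An unstable mode shrinks each turn of the modulated geodesic to a point. These points draw the desired curve.
\end{itemize}
Long geodesics are very unstable in positive curvature. The errors are removed by a Carleman estimate in which the large potential has a favorable sign.

Theorem \ref{thm:neck} rests on another mechanism. A rapid oscillation along the neck pins the curve to the neck and acts as a Dirichlet boundary. We move this boundary across the interval at an arbitrary speed.

\subsection{The organization of the paper}
Section \ref{sec:prelim} contains the tools valid for all targets and the proof of Theorem \ref{thm:log}. Theorem \ref{thm:sym} is proved in Sections \ref{sec:front} and \ref{sec:collapse}. Section \ref{sec:neck} deals with Theorem \ref{thm:neck} and Corollary \ref{cor:generic}.

\subsection{Some further questions}
\begin{itemize}
\item Does the conclusion of Theorem \ref{thm:neck} hold for \emph{every} closed target? We can neither prove nor disprove this. A non-round ellipsoid, for example, is covered only by Theorem \ref{thm:log}.
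\item Can all trajectories be reached in small time when the target has a neck?
\item What is the cost of the control as $T\to0$? We do not estimate it.
\end{itemize}

\section{Preliminary part}\label{sec:prelim}

We write $\square=\partial_t-\partial_x^2$ and call $\theta$ \emph{caloric} if $\square\theta=0$. We set $\mathcal X=C^0_tH^1_x\cap L^2_tH^2_x$. Standard linear parabolic estimates \cite{LSU} are used without comment.

\subsection{Local solutions}
After a rotation, $[-d_0,d_0]\subset\omega$ for some small $d_0>0$. The letter $J$ denotes a compact interval of $\R$ containing $[d_0,2\pi-d_0]$ in its interior. It will be slightly shrunk finitely many times, by amounts independent of all parameters. Let $\tN$ be the universal cover of $\N$.

A \emph{local solution} is a smooth solution $u:[t_0,t_1]\times J\to\tN$ of $u_t=\nabla_xu_x$. We say that $U^0$ is \emph{connected to} $U^1$ on $[t_0,t_1]$ if some local solution equals $U^0$ for $t$ near $t_0$ and $U^1$ for $t$ near $t_1$. Solutions of class $\mathcal X$ are smooth away from the parabolic boundary. In particular, two local solutions can be concatenated when the final value of the first is the initial value of the second.

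Two solutions on $\T$ in the same homotopy class have lifts $U^0,U^1$ satisfying $U^i(t,x+2\pi)=\gamma U^i(t,x)$ with the same deck transformation $\gamma$. We always choose such lifts.

\begin{lem}\label{lem:close}
If such lifts $U^0,U^1$ are connected on $[t_0,t_1]$, then a control in $C_c^\infty((t_0,t_1)\times\omega)$ drives the first solution to the second.
\end{lem}
\begin{proof}
Let $u$ be the connecting solution. The maps $u$, $\gamma u(\cdot,\cdot-2\pi)$, $U^0$ and $U^1$ define a smooth map near the boundary of $[t_0,t_1]\times[2\pi-d_0,2\pi+d_0]$. It extends smoothly to this rectangle, as $\tN$ is simply connected. Projecting to $\N$, we get a smooth map $u$ on $[t_0,t_1]\times\T$, and we take $f=u_t-\nabla_xu_x$.
\end{proof}

\subsection{Local controllability with a large potential}
Fix $J$, $T>0$, $\delta\in(0,T/2)$, $\delta_0>0$ and a symmetric matrix $\Lambda\ge0$. On $(0,T)\times J$ consider the system
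\begin{equation}\label{eq:w}
\square w-v^2\Lambda w=Pw_x+Qw+\mathcal Q(t,x,w,w_x)+r,\qquad v=Re^{c^2t-cx},
\end{equation}
where $R\ge0$, $c\ge1$, and all coefficients are measurable in $(t,x)$. Assume that, for some $M_1,M_2\ge1$:
\begin{itemize}
\item[(H1)] $|P|\le M_1$ and $|Qw|\le M_1(|w|+v|\Lambda w|)$ for all $w$;
\item[(H2)] $v^2\le M_2$, and $\mathcal Q$ is a polynomial of degree at most two in $w_x$, whose coefficients are bounded by $M_2$ in $C^2(\{|w|\le\delta_0\})$, and which vanishes to second order at $(w,w_x)=0$.
\end{itemize}

\begin{lem}\label{lem:correct}
There is $C=C(J,T,\delta,\delta_0,\Lambda)$ such that the following holds with $\mathsf C=(M_2e^{(c+M_1)^2})^C$.
\begin{itemize}
\item[(i)] If $r$ is supported in $\delta\le t\le T-\delta$ and $\|r\|_{L^2}\le\mathsf C^{-1}$, then \eqref{eq:w} has a solution vanishing near $t=0$ and $t=T$, with $\|w\|_{\mathcal X}\le\mathsf C\|r\|_{L^2}$.
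\item[(ii)] If $r=0$ and $w^0$ is a solution with $|w^0|+|w^0_x|\le\mathsf C^{-1}$, then some solution equals $w^0$ near $t=0$ and $0$ near $t=T$. The roles of $w^0$ and $0$ can be exchanged.
\end{itemize}
\end{lem}
The point is that $\mathsf C$ is only polynomial in the size of the potential.

\begin{proof}
(i) It suffices to make $w$ vanish \emph{at} the two end times, since we may work on $(\delta/2,T-\delta/2)$ and extend by zero. Diagonalize $\Lambda$, let $\kappa^2$ be an eigenvalue ($\kappa\ge0$), and let $\mathcal P=\square-\kappa^2v^2$. We use a weight of Fursikov--Imanuvilov type \cite{FI}. On $J^+=J+[-2,2]$ fix $\psi>0$ with $\psi''=-1$, $\psi'\ge1$ and $\max\psi\le\frac32\min\psi$. With $C_0$ large, put
\[
\lambda=C_0(c+M_1)^2,\qquad \rho=\frac{\lambda}{t(T-t)},\qquad\varphi=\rho\psi,\qquad m=\rho+\kappa v.
\]
Norms below are $L^2$ norms. For $z\in C_c^\infty((0,T)\times J^+)$ and $\tilde z=e^{-\varphi}z$ we have $-e^{-\varphi}\mathcal P^*z=\mathsf S\tilde z+\mathsf A\tilde z$, where
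\[
\mathsf S=\partial_x^2+\varphi_x^2+\varphi_t+\kappa^2v^2,\qquad \mathsf A=\partial_t+2\varphi_x\partial_x+\varphi_{xx}.
\]
Integration by parts gives
\[
2\langle\mathsf S\tilde z,\mathsf A\tilde z\rangle=\iint4\rho\tilde z_x^2+\big(4\rho^3\psi'^2-4\rho\rho'\psi'^2-\rho''\psi\big)\tilde z^2+(4c\rho\psi'-2c^2)\kappa^2v^2\tilde z^2 .
\]
The right side is at least $C^{-1}\iint\rho(\tilde z_x^2+m^2\tilde z^2)$. Hence
\[
\lambda^{1/2}\big(\|e^{-\varphi}z_x\|+\|e^{-\varphi}mz\|\big)\le C\|e^{-\varphi}\mathcal P^*z\|.
\]
Since $|m_x|\le cm$ and $|m_t|+|m_{xx}|\le C\rho m$, the difference between $\mathcal P^*z$ and $m^{-1}\mathcal P^*(mz)$ can be absorbed by the left side. Thus $\lambda^{1/2}\|e^{-\varphi}z\|\le C\|e^{-\varphi}m^{-1}\mathcal P^*z\|$ for all test functions $z$. By the Riesz theorem, there is a linear map $F\mapsto w$ with $\mathcal Pw=F$ and $\|e^\varphi mw\|\le C\lambda^{-1/2}\|e^\varphi F\|$.

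Test this equation with $e^{2\varphi}w$ times a cutoff. As $\varphi_x^2+|\varphi_t|+\kappa^2v^2\le Cm^2$, we find that $e^\varphi w_x$ obeys the same bound on $J+[-1,1]$. Let $\nu=\frac34\min\psi$. The $\mathcal X$ estimate for the heat equation, applied to $e^{\nu\rho}w$ times a cutoff, now gives on $J$
\[
\|e^{\nu\rho}w\|_{\mathcal X}\le CM_2e^{4c}\|e^\varphi F\|.
\]
Apply this construction to each component, and consider the map
\[
F\mapsto\mathbf 1_J\big(Pw_x+Qw+\mathcal Q(t,x,w,w_x)+r\big)
\]
in the norm $\|e^\varphi F\|$. By (H1), its linear part has norm at most $CM_1\lambda^{-1/2}\le1/2$. Since $\varphi\le2\nu\rho$ and $\mathcal X$ controls $\|w\|_{L^\infty}+\|w_x\|_{L^4}$, the term $\mathcal Q$ has Lipschitz constant at most $(CM_2e^{c})^Cb$ on a ball of small radius $b$. The contraction principle proves (i).

(ii) Write $w=\chi(t)w^0+z$, where $\chi$ passes from $1$ to $0$, or from $0$ to $1$, within $[\delta,T-\delta]$. The equation for $z$ has the form \eqref{eq:w}, with constants $M_1+1$, $CM_2$, $\delta_0/2$ and source $-\chi'w^0+\mathcal Q(\chi w^0,\chi w_x^0)-\chi\mathcal Q(w^0,w_x^0)$. Apply (i) and enlarge $C$.
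\end{proof}

\subsection{First consequences}
A local solution is \emph{flat} if it equals $\Phi(\theta)$, where $\Phi:\R^j\to\tN$ is a totally geodesic map and $\theta$ is caloric. Constants and harmonic maps are flat.

\begin{cor}\label{cor:local}
Fix a rectangle $[t_0,t_1]\times J$.
\begin{itemize}
\item[(a)] A local solution $U$ is connected, in both directions, to every local solution close enough to $U$ in $C_t^0C_x^1$.
\item[(b)] A caloric function $\theta$ is connected to $0$, in both directions, by caloric functions whose $C^0_tC^1_x$ norm is at most $C\|\theta\|_{C_t^0C_x^1}$.
\item[(c)] Any two flat solutions are connected.
\end{itemize}
\end{cor}
\begin{proof}
For (a), write $u=\exp_U(w)$ in a frame along $U$ and use Lemma \ref{lem:correct}(ii) with $R=0$. Statement (b) is the linear case, where smallness is removed by scaling; the bound follows from the above proof and interior estimates. By (b), a flat solution is connected to a constant in both directions. Two constants lie on a common geodesic, so they are connected too.
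\end{proof}

\begin{lem}\label{lem:C0}
Let $U$ be a local solution on $[t_0,t_1]\times J$. There is $\eta>0$ such that every smooth curve at uniform distance at most $\eta$ from $U(t_0)$ is the initial value of a local solution equal to $U$ near $t_1$.
\end{lem}
\begin{proof}
For $u=\exp_U(w)$ the equation reads $\square w=F$, with $|F|\le C(|w|+|w_x|+|w_x|^2)$. Multiply $F$ and the initial datum by a cutoff in $x$, and solve on $\R$. While $|w|$ is small, $\square|w|^2\le-|w_x|^2+C|w|^2$. Hence $\|w\|_{L^\infty}+\|w\|_{L_t^\infty L_x^2}+\|w_x\|_{L^2_{t,x}}\le C\eta$. The inequality $\|w_x\|_{L^4}^2\le3\|w\|_{L^\infty}\|w_{xx}\|_{L^2}$ then gives
\[
\frac d{dt}\|w_x\|_{L^2}^2+\|w_{xx}\|_{L^2}^2\le C\|w\|_{H^1}^2 .
\]
So $w$ exists up to $t_1$. Multiplying by $t-t_0$ and integrating, we see that $w=O(\eta)$ in $\mathcal X$ away from $t_0$. Then $F=O(\eta)$ in $L^3$, and two applications of the $L^p$ estimates give $w=O(\eta)$ in $C^0_tC^1_x$ on the second half of the time interval. Apply Corollary \ref{cor:local}(a) there.
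\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Use no control until $t=1$. Restrict the lifted curve to $[0,2\pi]$, reflect it to an even $4\pi$-periodic loop, and let this loop evolve freely. Then $u_x=0$ at $x=0$ and $x=2\pi$. By the Kato and Poincar\'e inequalities,
\[
\frac d{dt}\int_0^{2\pi}|u_x|^2=-2\int_0^{2\pi}|\nabla_xu_x|^2\le-2\int_0^{2\pi}(\partial_x|u_x|)^2\le-\frac12\int_0^{2\pi}|u_x|^2 .
\]
After a time $C+2\log(1+E(u_0))$, Lemma \ref{lem:C0} applies on a time interval of length one with $U$ constant; the threshold $\eta$ is uniform because $\N$ is compact. Conclude with Corollary \ref{cor:local}(c) and Lemma \ref{lem:close}.
\end{proof}

\section{Symmetric targets: from an arbitrary state to a constant}\label{sec:front}

In this section and the next, $\N$ is as in Theorem \ref{thm:sym}. If $\tN$ is Euclidean, all local solutions are flat and the theorem follows from Corollary \ref{cor:local}(c). We exclude this case.

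\begin{prop}\label{prop:front}
Every local solution is connected to a constant, on any time interval on which it is defined.
\end{prop}

\subsection{Moving frames}
We recall standard facts from \cite{Hel}. One has $\tN=G/K$, with base point $o$, where $G$ is the product of a Euclidean space and a compact semisimple group. The Lie algebra $\fg=\fk\oplus\fp$ has an invariant scalar product inducing the metric, and the curvature is given by $R(w,a)a=-\ad_a^2w$ for $a,w\in\fp$.

Let $\fa\subset\fp$ be maximal abelian. Let $\xi\in\fa$ be the vector in the span of the restricted roots on which every simple root equals $1$. Then $\fg_0:=\ker\ad_\xi=\fa\oplus\fk_0$ is a subalgebra in which $\fa$ is central. Its orthogonal complement $\fg_1=\fp_1\oplus\fk_1$ is an orthogonal sum of \emph{root planes}, each spanned by unit vectors $\be\in\fp$, $\be'\in\fk$ with
\[
[H,\be]=\alpha(H)\be',\quad[H,\be']=-\alpha(H)\be\quad(H\in\fa),\qquad\kappa:=\alpha(\xi)\in\{1,2,\dots\}.
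\]
We write $\pi_0,\pi_1,\pi_\fa,\pi_\fp,\pi_\fk$ for the orthogonal projections, $K_0$ for the connected group with Lie algebra $\fk_0$, and $\Lambda=-\ad_\xi^2|_\fp$.

As in the Hasimoto transform \cite{Has}, we describe a map $u=g\cdot o$ by the logarithmic derivatives of a frame $g$. Write $g^{-1}g_x=a+k$ and $g^{-1}g_t=b+\beta$, with $a,b\in\fp$ and $k,\beta\in\fk$. In this frame $\nabla_x=\partial_x+\ad_k$, $\nabla_t=\partial_t+\ad_\beta$, and $u_t-\nabla_xu_x$ is represented by $\mathsf r=b-a_x-[k,a]$. By the linearization formula for the tension field, $g\exp(w)\cdot o$ solves the heat flow if and only if
\begin{equation}\label{eq:lin}
\square w+\ad_a^2w=2[k,w_x]+[k_x-\beta,w]+\ad_k^2w+\mathcal Q(t,x,w,w_x)-\mathsf r.
\end{equation}
Here $\mathcal Q$ is as in (H2), with bound $C\sup(1+|a|^2+|k|^2+|a_x|+|k_x|+|b|+|\beta|)$. Suppose that $v\ge1$ and
\begin{equation}\label{eq:hyp}
|\pi_0a-v\xi|+v|\pi_1a|+|k|+|\pi_1(k_x-\beta)|+v^{-1}|\pi_0(k_x-\beta)|\le M_0 .
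\end{equation}
Then \eqref{eq:lin} has the form \eqref{eq:w}, and (H1) holds with $M_1=C(1+M_0)^2$, because $[\fg_0,\fa]=0$ and $|\pi_1w|\le|\Lambda w|$.

\subsection{The linear problem near a front}
For $c$ large, let $s=c^2t$ and $y=cx-c^2t$. The flow becomes $u_s=\nabla_yu_y+u_y$, and the front $\exp(-e^{-y}\xi)\cdot o$ is a steady solution. To $Z=(q,k,\gamma)$ with values in $\fp\times\fk_1\times\fk$ we associate $\bq=q+k$ and
\[
A=e^{-y}\xi+\bq,\qquad B=B^\ell+[k,q],\qquad B^\ell=q_y+q+e^{-y}[k,\xi]+\gamma.
\]
If $\mathcal E(Z):=A_s-B_y-[A,B]$ vanishes, there is a frame with $g^{-1}g_y=A$ and $g^{-1}g_s=B$, and $g\cdot o$ solves the flow. We have $\mathcal E=\mathcal L-\mathcal M$, where
\[
\mathcal LZ=\bq_s-B^\ell_y-e^{-y}[\xi,B^\ell],\qquad\mathcal M(Z)=[k,q]_y+e^{-y}[\xi,[k,q]]+[\bq,B].
\]
Let $\mathbf H$ be the algebra $H^2(\R_s)$, let $\|F\|^2=\int_\R|F|_{\mathbf H}^2e^ydy$, and define
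\begin{align*}
\|Z\|_{\mathbf X}&=\|\bq\|+\|\bq_y\|+\|e^{-y}\pi_1\bq\|+\|\gamma\|+\sup_y|\bq|_{\mathbf H},\\
\|F\|_{\mathbf Y}&=\|F\|+\int_\R|\pi_\fa F|_{\mathbf H}\,dy.
\end{align*}

\begin{lem}\label{lem:inverse}
The operator $\mathcal L$ has a bounded linear right inverse $\mathbf Y\to\mathbf X$. The elements of its range satisfy $\pi_1q=0$ for $y\le0$.
\end{lem}
\begin{proof}
Take the Fourier transform in $s$, with dual variable $\sigma$. All constructions below are linear, measurable in $\sigma$, and bounded uniformly in $\sigma$. At fixed $\sigma$, the norm and the scalar product are those of $L^2(e^ydy)$. Fix a smooth $\chi$ with $\chi=0$ on $y\le0$ and $\chi=1$ on $y\ge1$.

Consider first $\mathcal L_0(q,\gamma)=i\sigma q-q''-q'-\gamma'$. The numbers $\mu_\pm=-\frac12\pm\sqrt{\frac14+i\sigma}$ satisfy $\operatorname{Re}\mu_+\ge0$ and $\operatorname{Re}\mu_-\le-1$. The Green function, equal to $e^{\mu_\pm y}/(\mu_+-\mu_-)$ for $\mp y>0$, is therefore bounded by $C\min(1,e^{-y})$, and so is its derivative. Let $q$ be its convolution with $\pi_\fp F$, and let $\gamma=\int_y^\infty\pi_\fk F$. By Young's inequality, this right inverse of $\mathcal L_0$ satisfies $\|q\|+\|q'\|+\|\gamma\|\le C\|F\|$. It also satisfies $\sup_y|\pi_\fa q|_{\mathbf H}\le C\int|\pi_\fa F|_{\mathbf H}dy$. Since $\mathcal L=\mathcal L_0$ on $\fg_0$, it remains to treat a root plane.

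Put $V=\kappa e^{-y}$, and denote the source by $-F\be-H\be'$, with $N=\|F\|+\|H\|$. The system is
\begin{equation}\label{eq:root}
b=q'+q+Vk,\qquad b'=i\sigma q+V\gamma+F,\qquad\gamma'=i\sigma k-Vb+H.
\end{equation}
For $k=0$, the operator $\mathbf 1_{y\ge Y}(\mathcal L-\mathcal L_0)$ is small when $Y$ is large. A Neumann series thus solves \eqref{eq:root} on $y\ge Y$. Subtracting this solution multiplied by $\chi(y-Y)$, we may assume that $F=H=0$ for $y\ge Y+1$.

With $n=\gamma+i\sigma q/V$, the last two equations become
\begin{equation}\label{eq:bn}
b'=Vn+F,\qquad n'=(i\sigma/V-V)b+H.
\end{equation}
Conversely, a solution of \eqref{eq:bn} and an arbitrary $q$ determine a solution of \eqref{eq:root}. Suppose that the sources are supported in $y\le y_1$, where $|\sigma|\le CV(y_1)$. Integrate \eqref{eq:bn} leftwards from zero data. The terms containing $V$ as a factor are skew, and $\int_{-\infty}^{y_1}|\sigma|/V\le C$. Therefore
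\begin{equation}\label{eq:left}
|b(y)|+|n(y)|\le C\int_y^\infty(|F|+|H|),\qquad\|b\|+\|n\|\le CN.
\end{equation}
For $|\sigma|\le1$ this ends the proof, with $q=0$, $k=b/V$ and $\gamma=n$.

Let $|\sigma|>1$, and define $y_\sigma$ by $V(y_\sigma)=|\sigma|$. On $(y_\sigma-1,\infty)$ we solve \eqref{eq:bn} with a Dirichlet condition for $b$. In weak form,
\[
\langle b'-F,\phi'\rangle-\langle Vb,V\phi\rangle+i\sigma\langle b,\phi\rangle+\langle H,V\phi\rangle=0\qquad\forall\phi\in H^1_0(e^ydy).
\]
The solution exists, since $-i\sigma$ is not in the spectrum of a self-adjoint operator. Take $\phi=b$. The real part gives $\|b'\|\le C(\|Vb\|+N)$. The imaginary part then gives $|\sigma|\|b\|^2\le CN(\|Vb\|+N)$. As $V\le3|\sigma|$ on this half-line, we get $\|b\|\le CN$. Next take $\phi=(1+V)^{-2}b$. The real part does not contain $\sigma$, and gives $\|b'/(1+V)\|\le CN$. Thus
\begin{equation}\label{eq:bnbound}
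\|b\|+\|Vn/(1+V)\|\le CN.
\end{equation}
Multiply $(b,n)$ by $\chi(y-y_\sigma+1)$. The remaining sources are supported in $y\le y_\sigma$ and have norm at most $CN$, so \eqref{eq:left} applies to them. We obtain a solution of \eqref{eq:bn} on $\R$ satisfying \eqref{eq:bnbound}. Finally, with $\chi_1=\chi(y-Y-1)$, take
\[
q=\frac{\chi_1Vn}{i\sigma},\qquad\gamma=(1-\chi_1)n,\qquad k=\frac{(1-\chi_1)b}{V}+\frac{\chi_1Vb-\chi_1'n}{i\sigma}.
\]
This solves \eqref{eq:root}, and \eqref{eq:bn} and \eqref{eq:bnbound} bound the first four terms of $\|Z\|_{\mathbf X}$. The last one follows from $\sup_y|\pi_1\bq|_{\mathbf H}^2\le2\|e^{-y}\pi_1\bq\|\|\bq_y\|$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:front}}
We may assume that the given solution $U$ is defined near $\Pi=[-3T,3T]\times J$, with $T$ as small as we wish. Choose a frame $g^U$ with $k=0$, and extend its coefficients $a^U,\beta^U$ to smooth compactly supported functions of $(t,x)\in\R^2$. Let $\chi_\Pi(t,x)$ be a cutoff equal to $1$ near $\Pi$ and supported where these functions are the coefficients of $g^U$. Constants below do not depend on $c$.

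\smallskip\noindent\emph{Stage 1. Construction of the front.} Let $\bar Z=\chi(y)(a^U/c,\,0,\,\beta^U/c^2)$, and let $\bar B$ be the associated $B$. Then $\mathcal E(\bar Z)=0$ for $y\le0$, while $\mathcal E(\bar Z)=-e^{-y}[\xi,\bar B]$ on $\{y\ge1\}\cap\operatorname{supp}\chi_\Pi$. So $\chi_\Pi\mathcal E(\bar Z)$ and its $s$-derivatives are $O(c^{-1}e^{-y}\mathbf 1_{y\ge0})$. For fixed $y$, their support in $s$ has length $O(c)$. Hence
\[
\|\chi_\Pi\mathcal E(\bar Z)\|_{\mathbf Y}\le Cc^{-1/2}.
\]
We force the $\fg_1$-components to decay after the front has passed. Let $\varpi_0>0$ be smooth, equal to $1$ for $s\le0$ and to $e^{-s^3}$ for $s\ge1$. Put $\varpi(s)=\varpi_0(s-c^2T)$ and $D=\pi_0+\varpi\pi_1$. For $c$ large, $\varpi=1$ on the support of $\bar Z$. Thus $\mathcal E(\bar Z+DZ)=0$ near $\Pi$ provided that
\begin{equation}\label{eq:fixed}
\mathcal LZ=-\chi_\Pi\mathcal E(\bar Z)+D^{-1}\big(\mathcal M(\bar Z+DZ)-\mathcal M(\bar Z)\big)-\chi_\Pi\frac{\varpi'}\varpi\pi_1\bq .
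\end{equation}

The quadratic and cubic parts of $\mathcal M$ are bounded from $\mathbf X$ to $\mathbf Y$. For the norm $\|\cdot\|$ this is immediate. For the $L^1$ norm, note that $\pi_\fa[X,X']=\pi_\fa[\pi_1X,\pi_1X']$. So every term of $\pi_\fa\mathcal M$ contains an undifferentiated component of $\pi_1\bq$, and we use $\int|\pi_1\bq|_{\mathbf H}|F|_{\mathbf H}dy\le\|e^{-y}\pi_1\bq\|\|F\|$. Since $\fg_0$ is a subalgebra, conjugation by $D$ only inserts nonnegative powers of $\varpi$, which are bounded multipliers on $\mathbf H$. The terms involving $\bar Z$ have coefficients $O(1/c)$ supported in $y\ge0$, where $\|\cdot\|$ dominates the $L^1$ norm. The last term of \eqref{eq:fixed} has a coefficient $O(c^4)$ supported where $e^y\le e^{-c^2T/2}$, so its norm is $o(1)\|e^{-y}\pi_1\bq\|$.

By Lemma \ref{lem:inverse} and the contraction principle, \eqref{eq:fixed} has a solution with $\|Z\|_{\mathbf X}+\|\mathcal LZ\|_{\mathbf Y}\le Cc^{-1/2}$. Reading $B^\ell_y$ from the definition of $\mathcal LZ$, we see that $\bq$ and $B^\ell$ are continuous, with
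\begin{equation}\label{eq:pointwise}
|\bq|+|B^\ell|\le C(1+e^{-y})e^{-y/2}.
\end{equation}
For $\bar Z+DZ$, the functions $A$, $B$, $A_s$ and $B_y=A_s-[A,B]$ are thus continuous near $\Pi$. We get a $C^1$ frame $g$, normalized by $g=g^U$ at one point with $t=-3T$. The map $u=g\cdot o$ is a solution of class $\mathcal X$, hence smooth.

\smallskip\noindent\emph{Stage 2. Before the front.} On $[-3T,-2T]\times J$ we have $y\ge c^2T$. By \eqref{eq:pointwise}, $g\to g^U$ in $C^1$ there as $c\to\infty$. Corollary \ref{cor:local}(a) connects $U$ to $u$.

\smallskip\noindent\emph{Stage 3. After the front.} We return to the variables $(t,x)$ on $[2T,3T]\times J$. There the logarithmic derivatives of $g$ are bounded by $e^{Cc^2}$. As $\varpi\le e^{-c^6T^3}$, their $\fg_1$-components are at most $\eps_c:=e^{-c^5}$. Moreover $a\in\fa$, $k\in\fk_1$, and $|a-v\xi|\le Cc$ with $v=ce^{c^2t-cx}$. The $\fg_0$-component of the compatibility equation gives
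\[
|\square a|+|\pi_0\beta_x|\le C\eps_c^2.
\]
Subtracting a Duhamel integral from $a$, we find a caloric $\fa$-valued $\bar a$ with $|\bar a-a|+|\bar a_x-a_x|\le C\eps_c$. Let $\bar\theta_x=\bar a$ and $\bar\theta_t=\bar a_x$. Let $n(t)\in K_0$ solve $n^{-1}n'=\pi_0\beta(t,x_0)$ for a fixed $x_0\in J$. The logarithmic derivatives of $g$ and of $g_*\exp(\bar\theta)n$ differ by $O(\eps_c)$, and we choose $g_*\in G$ so that these frames agree at one point. Since $G$ has a bi-invariant metric, they are $O(\eps_c)$-close. Therefore
\[
u=g_*\exp(\bar\theta)\exp(w^0)\cdot o,\qquad|w^0|+|w^0_x|\le e^{Cc^2}\eps_c .
\]
The frame $g_*\exp(\bar\theta)$ defines a flat solution and satisfies \eqref{eq:hyp} with $M_0=Cc$. Lemma \ref{lem:correct}(ii) applies on a slightly smaller rectangle with $\mathsf C\le e^{Cc^4}$. For $c$ large it connects $u$ to this flat solution, and Corollary \ref{cor:local}(c) ends the proof. \qed

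\section{Symmetric targets: from a constant to an arbitrary state}\label{sec:collapse}

\begin{prop}\label{prop:collapse}
Let $u_*:J\to\tN$ be smooth and let $T,\eta>0$. There is a local solution $u$ on $[-T,0]$ which coincides near $t=-T$ with a flat solution defined for all times, and such that $u(0)$ is at uniform distance at most $\eta$ from $u_*$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
Let $U^0,U^1$ be the lifts of $S(t)u_0$ and $S(T_1+t-T)u_1$. They are smooth on some interval $[t_0,T]$, which we cut into four parts. On the successive parts use Proposition \ref{prop:front}, Corollary \ref{cor:local}(c), Proposition \ref{prop:collapse}, and Lemma \ref{lem:C0} with $U=U^1$. This connects $U^0$ to $U^1$, and Lemma \ref{lem:close} applies. The last assertion follows since $S(T_1)u_1\to u_1$ in $H^1$ as $T_1\to0$.
\end{proof}

\subsection{A collapsing geodesic}
We use the principal three-dimensional subalgebra, as in \cite{KR}. Identifying roots with vectors of $\fa$, the dominant vector $\xi$ is a combination $\sum c_i\alpha_i$ of the simple roots with $c_i\ge0$. Choose a root plane for each $\alpha_i$, and set $\xi_1=\sum\sqrt{c_i}\,\be_i$ and $\xi_2=\sum\sqrt{c_i}\,\be_i'$. Then
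\[
[\xi,\xi_1]=\xi_2,\qquad[\xi,\xi_2]=-\xi_1,\qquad[\xi_1,\xi_2]=\xi .
\]
For the last identity, $[\xi_1,\xi_2]\in\fp$ commutes with $\xi$, so it lies in $\fa$, and $\langle[\xi_1,\xi_2],H\rangle=\sum c_i\alpha_i(H)=\langle\xi,H\rangle$ for $H\in\fa$.

The frame $g=\exp(\theta\xi)\exp(\phi\xi_1)$ therefore satisfies $g^{-1}g_\theta=\cos\phi\,\xi+\sin\phi\,\xi_2$. It gives a solution of the heat flow in the variables $(s,\theta)$ when $\phi_s=\sin\phi\cos\phi$, that is, when $\tan\phi$ is a multiple of $e^s$. This solution goes from the geodesic $\exp(\theta\xi)\cdot o$ to the point $p_0=\exp(\frac\pi2\xi_1)\cdot o$, which is fixed by $\exp(\theta\xi)$.

\subsection{The modulation equation}
Fix $L>\max J$. For $c$ large put
\[
V(t,x)=(2c)^{-1}e^{c^2t+c(L-x)},\qquad V_0=V(0,\cdot),\qquad\mathcal C(h)=h^{-1}h_\tau+2V_0[\xi,h^{-1}h_x].
\]
Let $\mathcal S$ be the class of smooth functions of $(\tau,x)\in(-\infty,0]\times J$ for which there is $\mu>0$ such that all derivatives are $O(e^{\mu\tau})$. We view $G$ as a matrix group. The next lemma is a Runge type statement for pseudo-holomorphic curves. See \cite{Gou} for general results of this kind; the proof below does not use them.

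\begin{lem}\label{lem:CR}
Let $h_1:J\to G$ be smooth and let $\eta>0$. For $c$ large there is a smooth $h:(-\infty,0]\times J\to G$ such that:
\begin{itemize}
\item[(i)] $\mathcal C(h)=0$, and $h(0,\cdot)$ is uniformly $\eta$-close to $h_1$;
\item[(ii)] $h-h_*\exp(p(x))n(x)\in\mathcal S$, where $h_*\in G$, $p$ is an $\fa$-valued polynomial, and $n:J\to K_0$ is smooth;
\item[(iii)] the operator $\mathcal DX=\frac d{d\lambda}\big|_{\lambda=0}\mathcal C(h\exp(\lambda X))$ maps the $\fg$-valued functions of $\mathcal S$ onto themselves.
\end{itemize}
\end{lem}
\begin{proof}
Let $\zeta=e^{c(x-L)}\in(0,1)$, so that $2V_0\partial_x=\partial_\zeta$. Put $r=(\tau^2+\zeta^2)^{1/2}$, $\varrho=\min(r,1)$, and
\[
\mathcal O_j=\big\{(\tau,\zeta):-\tfrac j8\min(|\tau|,1)<\zeta<2+j\big\},\qquad j=0,1,2,3.
\]
For $0\le\mu\le1$, let $\|X\|_{j,\mu}$ be the supremum over $(\tau,\zeta)\in\mathcal O_2$ of $e^{\mu|\tau|}$ times the $C^{j,1/2}$ norm of $X$ on the disc of center $(\tau,\zeta)$ and radius $\varrho/100$, rescaled to unit size. Let $\chi_{\mathcal O}$ be a cutoff equal to $1$ on $\mathcal O_0$ and to $0$ outside $\mathcal O_1$, with $|\nabla\chi_{\mathcal O}|\le C/\varrho$.

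Identify a root plane with $\mathbb C$. The operator $\mathcal D_0=\partial_\tau+\ad_\xi\partial_\zeta$ becomes $2i\kappa\partial_{\bar z}$, where $z=\zeta-i\kappa\tau$. With principal square roots, define on $\mathcal O_3$
\[
\mathcal TF(z)=\frac1{2\pi i\kappa}\int\frac{\sqrt z}{\sqrt{z'}}\,\frac{e^{(z-z')^2}}{z-z'}\,(\chi_{\mathcal O}F)(z')\,dA(z').
\]
Then $\mathcal D_0\mathcal TF=\chi_{\mathcal O}F$. The integral $\int_{\mathbb C}|z|^{1/2}|z'|^{-3/2}|z-z'|^{-1}dA(z')$ is finite and independent of $z$, and $|e^{(z-z')^2}|\le Ce^{-(\tau-\tau')^2}$. Together with the interior Schauder estimate, this gives
\begin{equation}\label{eq:T}
\|\mathcal TF\|_{1,\mu}\le C\|\varrho F\|_{0,\mu},
\end{equation}
with $C$ independent of $\mu$ and $c$.

Extend $h_1$ smoothly to $\R$, constant near $\pm\infty$. Let $\ell(r)$ be smooth, equal to $\log r$ for $r\le1$ and constant for $r\ge2$. The map $h^0=h_1(L+\ell(r)/c)$ equals $h_1(x)$ for $\tau=0$, $x\in J$, and is a constant $h_*$ for $r\ge2$. It satisfies $\|\varrho\nabla h^0\|_{0,1}\le C/c$. For $\fg_1$-valued $X$,
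\[
\pi_1\mathcal C(h^0\exp X)=\mathcal D_0X+\mathcal G(X),\qquad\mathcal G(X)=\mathcal G_1(X)(h^0)^{-1}\nabla h^0+\mathcal G_2(X)\nabla X,
\]
with $\mathcal G_1,\mathcal G_2$ smooth and $\mathcal G_2(0)=0$. By \eqref{eq:T} and contraction, $X=-\mathcal T\mathcal G(X)$ has a solution with $\|X\|_{1,1}\le C/c$. Then $\tilde h=h^0\exp X$ satisfies $\pi_1\mathcal C(\tilde h)=0$ on $\mathcal O_0$. By elliptic regularity $X$ is smooth there, with all derivatives $O(e^{-|\tau|})$ locally uniformly in $\zeta$.

For $m$ with values in $\exp(\fa)K_0$ we have $\pi_1\mathcal C(\tilde hm)=\Ad_m^{-1}\pi_1\mathcal C(\tilde h)$. Solve $m_\tau m^{-1}=-\pi_0(\tilde h^{-1}\tilde h_\tau)$ with $m(0,x)=1$. Then $\mathcal C(\tilde hm)=0$, and $m-\exp(p_-(x))n(x)\in\mathcal S$ for some smooth $p_-$ and $n$. Multiply $m$ by $\exp(p-p_-)$, where $p$ is a polynomial uniformly close to $p_-$. The map $h=\tilde hm$ satisfies (i) and (ii).

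On $\fg_1$-valued functions, $\pi_1\mathcal D$ is conjugate by $\Ad_m$ to $\mathcal D_0+\mathcal B$, where $\mathcal B$ is a matrix, linear in $\tilde h^{-1}\nabla\tilde h$, with $\|\varrho\mathcal B\|_{0,0}\le C/c$. A source in $\mathcal S$ extends smoothly to $\mathcal O_0$, with exponential decay and compact support in $\zeta$. By \eqref{eq:T}, a Neumann series and elliptic regularity, $\pi_1\mathcal D$ is onto the $\fg_1$-valued functions of $\mathcal S$. For $\fg_0$-valued $X$ one has $\mathcal DX=X_\tau+[\mathcal C(h),X]=X_\tau$. The remaining $\fg_0$-component is thus obtained by integration from $\tau=-\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:collapse}}
Choose a smooth $h_1$ with $h_1(x)\cdot p_0=u_*(x)$. Fix $c$ and $h$ by Lemma \ref{lem:CR}, so that $h(0,x)\cdot p_0$ is $\eta/3$-close to $u_*(x)$. Fix $s_1$ with $\frac\pi2-\arctan e^{s_1}\le\eta/3$. We now let a new parameter $\eps$ tend to $0$, and set $v=V/\eps$.

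We look for $u(t,x)=\mathcal U(t,x,\theta)$ evaluated at $\theta=-v/c$. This phase is caloric and $\theta_x=v$. Hence $\eps^2(u_t-\nabla_xu_x)$ equals
\[
\eps^2\mathcal U_t-\eps^2\nabla_x\mathcal U_x-2\eps V\nabla_\theta\mathcal U_x-V^2\nabla_\theta\mathcal U_\theta .
\]
For $\mathcal U=g\cdot o$, let $\mathcal R(g)\in\fp$ be this vector read in the frame $g$. We allow functions in $\mathcal S$ to depend smoothly on $\eps\in[0,1]$ and on $\theta\in\R/2\pi\mathbb Z$. This class is stable under Taylor expansion in $\eps$ and under multiplication by functions whose derivatives grow polynomially. All Taylor coefficients below are trigonometric polynomials in $\theta$. Fix a large integer $m$.

\smallskip\noindent\emph{Stage 1. The scale $\tau=t/\eps$.} Let $p(t,x)$ be the caloric polynomial with $p(0,x)=p(x)$. The frame $g_\infty=h_*\exp(p(t,x))n(x)\exp(\theta\xi)$ satisfies $\mathcal R(g_\infty)=0$ and defines a flat solution. For $j\ge2$ we construct
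\[
g_j=h_j\exp(\theta\xi)\exp(W_j),\qquad W_j\in\eps^2\mathcal S,\qquad\mathcal R(g_j)\in\eps^j\mathcal S,
\]
where $W_j$ is $\fp$-valued, and $h_j$ is independent of $\theta$ and equals $h$ at $\eps=0$.

Put $\mathcal KX=\pi_\fp e^{-\theta\ad_\xi}X$. The range of $\mathcal K$ on $\fg$ is the kernel of $\partial_\theta^2+\Lambda$ on $2\pi$-periodic functions. For any smooth $\hat h(\eps,\tau,x)$,
\[
\mathcal R(\hat h\exp(\theta\xi))=\eps\,\mathcal K\mathcal C(\hat h)+O(\eps^2).
\]
So we can start with $h_2=h\exp(p(\eps\tau,x)-p(x))$ and $W_2=0$; the residual belongs to $\mathcal S$ by Lemma \ref{lem:CR}(ii) and $\mathcal R(g_\infty)=0$.

Given $g_j$, write the coefficient of $\eps^j$ in $\mathcal R(g_j)$ as $\mathcal KF_1+V_0^2(\partial_\theta^2+\Lambda)F_2$, with $F_1,F_2\in\mathcal S$ and $F_1$ independent of $\theta$. Solve $\mathcal DX=-F_1$, and set
\[
h_{j+1}=h_j\exp(\eps^{j-1}X),\qquad W_{j+1}=W_j+\eps^jF_2 .
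\]
The map $h_j$ enters $\mathcal R$ only through its logarithmic derivatives, each carrying a factor $\eps$. As $j\ge2$, the residual therefore changes by $\eps^j(\mathcal K\mathcal DX-V_0^2(\partial_\theta^2+\Lambda)F_2)$ modulo $\eps^{j+1}\mathcal S$. This completes the induction.

\smallskip\noindent\emph{Stage 2. The scale $s=t/\eps^2$.} Let $\mathcal S'$ be the class $\mathcal S$ with $s$ in place of $\tau$. Set
\[
g=g_m\exp(\phi\xi_1)\exp\Big(\sum_{j=1}^{m-1}\eps^j\widehat W_j\Big),\qquad\tan\phi=e^{V_0(x)^2s+s_1},
\]
with $\fp$-valued $\widehat W_j(s,x,\theta)\in\mathcal S'$. The difference $\mathcal R(g)-\mathcal R(g_m)$ belongs to $\mathcal S'$. It vanishes at $\eps=0$, where $g$ is the collapsing geodesic. The function $\widehat W_j$ first appears in the coefficient of $\eps^j$, as $\mathcal H\widehat W_j$, where
\[
\mathcal H=\partial_s-V_0^2\big((\partial_\theta+\sin\phi\,\ad_{\xi_2})^2+\cos^2\phi\,\Lambda\big).
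\]
On each Fourier mode in $\theta$, and in the variable $s'=V_0^2s$, the operator $V_0^{-2}\mathcal H$ is an ordinary differential operator $\partial_{s'}-A_0-O(e^{s'})$ independent of $x$. The matrix $A_0$ is symmetric with integer eigenvalues. For $0<\mu<1$ this operator has a bounded right inverse on $e^{\mu s'}L^\infty(-\infty,0)$: use the exponential dichotomy of $A_0-\mu$ and a Neumann series near $-\infty$, then integrate forward. The right inverse commutes with $\partial_x$, so it preserves $\mathcal S'$. We can thus choose the $\widehat W_j$ successively so that $\mathcal R(g)-\mathcal R(g_m)\in\eps^m\mathcal S'$.

For $-T\le t\le-T/2$, the difference $g-g_\infty$ is exponentially small in $1/\eps$, with its derivatives. Using a cutoff, we arrange that $g=g_\infty$ for $t\le-3T/4$. Now substitute $\theta=-v/c$. On $[-T,0]\times J$ the residual $\mathsf r$ of this frame satisfies
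\[
|\mathsf r|+\eps|\mathsf r_x|\le C_m\eps^{m-2},\qquad\mathsf r=0\ \text{ for }t\le-3T/4 .
\]
Since $\exp(\theta\xi)$ fixes $p_0$, the curve $g(0,\cdot)\cdot o$ is within $2\eta/3+o(1)$ of $u_*$.

\smallskip\noindent\emph{Stage 3. Correction before the collapse.} Let $t_*=-C_1\eps^2\log(1/\eps)$. We choose $C_1$ so that $\phi$ and $\widehat W_1,\dots,\widehat W_9$ are $O(\eps^{10})$ for $t\le t_*$, with their derivatives in $(s,x,\theta)$. These functions do not depend on $m$ for $m$ large, and neither does $C_1$.

Write $F=\mathsf O(\eps^j)$ if the derivatives of $F$ in $(t,x)$ of order $i\le3$ are $O(\eps^{j-i})$. For $t\le t_*$ we have $g^{-1}g_x=v\xi+\mathsf O(1)$ and $g^{-1}g_t=\mathsf O(\eps^{-1})$. Define $\Psi\in\fk_1$ by $[\Psi,v\xi]=\pi_1a$, so that $\Psi=\mathsf O(\eps)$. The frame $g\exp\Psi$ describes the same map, and its coefficients satisfy
\[
\pi_0a-v\xi=\mathsf O(1),\qquad\pi_1a=\mathsf O(\eps),\qquad|k|+\eps|k_x|+\eps|\beta|\le C .
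\]
The $\fp$-component of the compatibility equation reads
\[
[k_x-\beta,a]=\square a-2[k,a_x]-\ad_k^2a-\mathsf r_x-[k,\mathsf r].
\]
Applying $\pi_1$, we get $v[\pi_1(k_x-\beta),\xi]=O(1/\eps)$. So \eqref{eq:hyp} holds with $M_0$ independent of $\eps$, and (H2) holds with $M_2=O(\eps^{-2})$. Extend $P,Q,\mathcal Q,\mathsf r$ by zero to $t>t_*$, and apply Lemma \ref{lem:correct}(i) on $(-T,T)$. We obtain a solution $w$ of \eqref{eq:lin} on $[-T,t_*]\times J$, vanishing near $-T$, with
\[
\|w(t_*)\|_{H^1}\le C_m\eps^{m-C_2},
\]
where $C_2$ is independent of $m$. The same bound holds in the frame $g$.

\smallskip\noindent\emph{Stage 4. The collapse.} On $[t_*,0]$ the coefficients of $w_x$ and $w$ in \eqref{eq:lin} are bounded by $C/\eps$ and $C/\eps^2$, and $\mathcal Q$ has bound $C/\eps^2$. Here $C$ is independent of $m$ once $\eps\le\eps(m)$. Extend the coefficients and $\mathsf r$ by zero outside $J$, extend $w(t_*)$ to $H^1(\R)$, and solve forward in time. As long as $\mathsf E=\|w\|_{L^2}^2+\eps^2\|w_x\|_{L^2}^2\le\eps^{10}$, the energy estimate gives
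\[
\mathsf E'\le C\eps^{-2}\mathsf E+C\|\mathsf r\|_{L^2}^2.
\]
The total amplification is at most $\eps^{-CC_1}$. If $m$ is large enough, the solution therefore exists up to $t=0$, and $w(0)\to0$ uniformly as $\eps\to0$. The map $g\exp(w)\cdot o$ is the required solution. \qed

\section{Small-time global controllability for targets with a neck}\label{sec:neck}

Theorem \ref{thm:neck} follows from the next proposition. Indeed, we first let the solution become smooth, then apply the proposition, and conclude by Corollary \ref{cor:local}(c) and Lemma \ref{lem:close}.

\begin{prop}\label{prop:neck}
Assume that $\N$ has a neck, and let $T>0$. Every smooth curve $u_*:J\to\tN$ is the initial value of a local solution on $[0,3T]$ which is constant near the final time.
\end{prop}

\subsection{The equation near the neck}
Lift the neck $\Gamma$ to $\tN$, and use Fermi coordinates $(\theta,w)$ built from a parallel normal frame. The metric is Euclidean up to $O(|w|^2)$. Its $\theta\theta$-coefficient is $1-\langle\mathbf K(\theta)w,w\rangle+O(|w|^3)$, where $\mathbf K\le K_+$. These expansions are uniform in $\theta\in\R$, and the flow reads
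\begin{equation}\label{eq:fermi}
|\square\theta|+|\square w-\theta_x^2\mathbf K(\theta)w|\le C\big(|w|^2\theta_x^2+|w||\theta_x||w_x|+|w||w_x|^2\big).
\end{equation}
Smoothing the first eigenfunction, we find a smooth periodic $\psi>0$ with $\psi''+K_+\psi\le-2\nu\psi$ for some $\nu>0$. For $z=w/\psi(\theta)$ we get
\[
\square z=2\frac{\psi'}\psi\theta_xz_x+\theta_x^2\Big(\mathbf K+\frac{\psi''}\psi\Big)z+O\big(|z|^2\theta_x^2+|z||\theta_x||z_x|+|z||z_x|^2\big).
\]
Hence, wherever $z$ is small and nonzero,
\begin{equation}\label{eq:sub}
\square|z|\le C|\theta_x|\,\big|\partial_x|z|\big|+\big(-\nu\theta_x^2+C|z_x|^2\big)|z|.
\end{equation}

\subsection{An oscillating wall}
Translate $x$ so that $J\subset(2,\ell-2)$ for some $\ell$. Let $c=\ell/T$ and $y=x-ct$, so that $\square=\partial_t-c\partial_y-\partial_y^2$. The interval $J$ lies in $2<y<\ell-2$ at time $0$, and in $-\ell+2<y<-2$ at time $T$.

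Extend $u_*$ to a smooth curve on $[0,\ell]$ equal to $\Gamma(0)$ near both ends. Let $U$ solve $U_t=\nabla_yU_y+cU_y$ on $[0,T]\times[0,\ell]$, with this initial value and with $U=\Gamma(0)$ at both ends. The energy $\int e^{cy}|U_y|^2dy$ is nonincreasing, which excludes blow-up in one dimension, so $U$ is smooth. On a strip $0\le y\le4y_0\le1$ it has coordinates $(\theta^U,z^U)$, which vanish at $y=0$.

We choose a small number $d$, and then $\eps$ small depending on $d$. Constants $C$ are independent of both, while $C_d$ may depend on $d$. Let $p(t)$ be a polynomial with $\|p-\theta^U_y(\cdot,0)\|_{C^1}\le d^2$. There is a smooth caloric $\vartheta$ with $\vartheta=0$ and $\vartheta_y=p$ on $y=0$: it is a polynomial in $t$ whose coefficients solve linear differential equations in $y$. Let $\chi(y)$ be smooth, equal to $1$ for $y\le y_0$ and to $0$ for $y\ge2y_0$. Define
\[
(\bar\theta,\bar z)=\begin{cases}(\vartheta,0),&y\le0,\\ \big(\theta^U+(p(t)-\theta_y^U(t,0))\,y\chi(y),\ z^U\big),&0\le y\le4y_0.\end{cases}
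\]
Then $\bar\theta$ is $C^1$, whereas $\bar z_y$ jumps at $y=0$. This corner will be held in place by an oscillation. Put
\[
\beta=(\eps^{-2}-c\eps^{-1})^{1/2},\qquad\phi=\beta(2\eps^{-1}-c)t-\beta y,\qquad\Theta=-\operatorname{Re}\frac{e^{-y/\eps+i\phi}}{1+i\eps\beta}.
\]
The function $\Theta$ is caloric, and $\Theta_y=\eps^{-1}e^{-y/\eps}\cos\phi$.

Consider the map with coordinates $(\bar\theta+\chi\Theta,\bar z)$, continued by $U$ for $y\ge2y_0$. Let $u$ solve the heat flow on $|y|\le\ell$ with the same initial and Dirichlet data as this map. In particular $u(0)=u_*$ on $J$. The solution is continuous with values in $C^1_y$, and exists as long as $u_y$ is bounded. For $y\le3y_0$ write its coordinates as
\[
(\theta,z)=(\bar\theta+\chi\Theta,\bar z)+W,\qquad W=(W_1,W_2).
\]
For $y\ge3y_0$ define $W$ by continuing these charts to a smooth family of charts centered at $U(t,y)$, independent of $d$ and $\eps$. Thus $W=0$ on the parabolic boundary.

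\begin{lem}\label{lem:wall}
Let $N=3\ell$. For $d$ small and $\eps\le\eps(d)$, the solution exists on $[0,T]$, with $|W|\le d$, $|W_y|\le C$, and
\begin{equation}\label{eq:decay}
|z|\le C\eps e^{Ny/\eps},\qquad|z_y|\le Ce^{(N-1)y/\eps}\qquad\text{for }y\le0 .
\end{equation}
\end{lem}
\begin{proof}
Assume that $|W|\le d$ and $|W_y|\le d^{-1/4}$ on $[0,t_*]$. By continuity, it suffices to prove \eqref{eq:decay}, $|W|\le d/2$ and $|W_y|\le C$ on $[0,t_*]$.

For $y\le2d$ we have $|z|\le Cd$, $|z_y|\le Cd^{-1/4}$ and $z(0,\cdot)=0$. Moreover $|\theta_y-\Theta_y|$ is at most $C_d$ for $y\le0$, and at most $Cd^{-1/4}$ for $-\sqrt\eps\le y\le2d$. We shall use the local estimate
\begin{equation}\label{eq:grad}
|F_y(t,y)|\le C\big(r^{-1}\sup|F|+r\sup|\square F|\big),\qquad r\le1.
\end{equation}
Here the suprema are taken on the backward parabolic cylinder of radius $r$ at $(t,y)$, intersected with the domain, and $F$ vanishes where this cylinder meets the parabolic boundary.

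\smallskip\noindent\emph{Stage 1. The normal component.} Let $h=\exp(Ny/\eps-N_1\cos^2\phi)$ with $N_1\ge1$. Since $-\partial_y^2\log h=2N_1\beta^2(1-2\cos^2\phi)$, a direct computation gives
\[
\eps^2(h_y/h)^2\le CN^2+CN_1^2\cos^2\phi,\qquad\eps^2\,\square h/h\ge N_1-CN^2-CN_1^2\cos^2\phi .
\]
On the other hand,
\[
C|\theta_y||h_y|/h\le\tfrac\nu2\theta_y^2+C(h_y/h)^2,\qquad\eps^2\theta_y^2\ge\tfrac12e^{-2y/\eps}\cos^2\phi-C_d\eps^2 .
\]
Choosing first $N_1$ and then $Y$ large, we make $h$ a positive supersolution of \eqref{eq:sub} on $y\le-Y\eps$. Let $\mathsf m(y)=\sup_{t\le t_*}|z(t,y)|$. By the maximum principle,
\begin{equation}\label{eq:m}
\mathsf m(y)\le e^{N_1}e^{N(y/\eps+Y)}\,\mathsf m(-Y\eps)\qquad(y\le-Y\eps).
\end{equation}
In particular $\mathsf m(-Y'\eps)\le\frac12\mathsf m(-Y\eps)$ for a fixed $Y'>Y$.

On $[-Y'\eps,d]$, the drift in \eqref{eq:sub}, including $c$, is bounded by $\mathsf b(y)=C(\eps^{-1}e^{-y/\eps}+d^{-1/4})$, whose integral is at most $C$. Also $C|z_y|^2|z|\le Cd^{1/2}\le1$. For a large constant $C_1$, the function
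\[
\mathsf m(-Y'\eps)+C_1\int_{-Y'\eps}^y\exp\Big(\int_{y'}^d(\mathsf b+1)\Big)dy'
\]
is therefore a supersolution, and it dominates $|z|$ on the parabolic boundary of this strip. So $\mathsf m(y)\le\frac12\mathsf m(-Y\eps)+C(y+Y'\eps)$ there. Taking $y=-Y\eps$ gives $\mathsf m(-Y\eps)\le C\eps$. With \eqref{eq:m}, we obtain the first bound of \eqref{eq:decay}, together with $|z|\le C(\eps+y)$ for $0\le y\le2d$.

Now apply \eqref{eq:grad} to $w=\psi(\theta)z$, with $r=\eps e^{y/\eps}$ if $y\le0$ and $r=(\eps+y)/2$ if $0<y\le d$. On these cylinders $|\theta_y|+|w_y|\le C/r$, so $|\square w|\le C|w|/r^2$ by \eqref{eq:fermi}. This yields the second bound of \eqref{eq:decay}, and
\begin{equation}\label{eq:near}
|z_y|+|z||\theta_y|\le C,\qquad\text{hence}\qquad|\square W_1|\le C,\qquad\text{for }y\le d.
\end{equation}

\smallskip\noindent\emph{Stage 2. The uniform bound.} Let $y_\eps=\eps^{3/4}$. For $y\ge y_\eps$, the function $\Theta$ and its derivatives are exponentially small. For $y\le-y_\eps$, so is $\square W$, by \eqref{eq:decay}. Therefore
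\begin{equation}\label{eq:far}
|\square W|\le C\big(|W|+|W_y|+|W_y|^2+d^2\big)\qquad\text{for }|y|\ge y_\eps .
\end{equation}
For $|y|\le y_\eps$, Stage 1 gives
\[
|W_2|\le Cy_\eps,\qquad|\square W_2|\le C\eps^{-1}e^{-|y|/(2\eps)}+C_d+C\delta_{y=0},
\]
the Dirac mass coming from the corner of $\bar z$. Since $\square|W|^2=2W\cdot\square W-2|W_y|^2$ and $d$ is small, we conclude that
\[
\square|W|^2\le C|W|^2+Cd^3+\mu_t,
\]
where, for each $t$, $\mu_t$ is a nonnegative measure in $y$ of mass at most $Cy_\eps$. Extend $|W|^2$ by zero to $y\in\R$ and integrate against the heat kernel. This gives $|W|^2\le C(d^3+y_\eps)\le d^2/4$.

\smallskip\noindent\emph{Stage 3. The gradient bound.} Apply \eqref{eq:grad} with $r=d/4$, to $W_1$ everywhere and to $W_2$ at points with $y\ge d$. By \eqref{eq:near} and \eqref{eq:far}, the right side is at most $C(1+d\cdot d^{-1/2})\le C$. For $y\le d$, the derivative of $W_2$ is bounded by \eqref{eq:near}.
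\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Proposition \ref{prop:neck}]
Fix $d$ as in Lemma \ref{lem:wall}. At time $T$ the curve satisfies, on $J$,
\[
|\theta|+|\theta_x|\le R_\eps:=e^{2\ell/\eps},\qquad|w|+|w_x|\le\delta_\eps:=Ce^{-2(N-1)/\eps},
\]
and $R_\eps^2\delta_\eps\to0$ as $\eps\to0$. Extend $\theta(T)$ to $\R$, let it evolve by the heat equation, and apply Corollary \ref{cor:local}(b). We get a caloric $\theta^*$ on $[T,3T]\times J$ with $\theta^*(T)=\theta(T)$, $|\theta_x^*|\le CR_\eps$, and $\theta^*=0$ for $t\ge2T$.

Cut off $w(T)$ near the ends of $J$, and continue the flow on $J$ with Dirichlet data $(\theta^*,0)$. As long as $|(\theta-\theta^*)_x|+|z_x|\le1$, inequality \eqref{eq:sub} and the maximum principle give $|z|\le C\delta_\eps$. By \eqref{eq:fermi}, $|\square(\theta-\theta^*)|+|\square w|\le CR_\eps^2\delta_\eps$. Hence $\theta-\theta^*$, $w$ and $z$ are $O(R_\eps^2\delta_\eps)$ in $C^0_tC_x^1$, and the assumption persists up to $3T$. On $[2T,3T]$ the solution thus tends to the constant $\Gamma(0)$ in $C_t^0C_x^1$. Corollary \ref{cor:local}(a) concludes.
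\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:generic}]
We show that the set of metrics with a neck has the stated properties. A periodic normal Jacobi field $X$ along a neck satisfies
\[
0=\int|X'|^2-\langle\mathbf KX,X\rangle\ge\int(|X|')^2-K_+|X|^2,
\]
so $X=0$. A neck is therefore a nondegenerate closed geodesic. It persists under $C^2$-small changes of the metric, and so does the positivity of the eigenvalue.

For density we use a classical conformal perturbation; compare \cite[Appendix A]{CM}. By the Lyusternik--Fet theorem \cite{Kli}, every closed Riemannian manifold has a closed geodesic $\Gamma$. We take it prime, so that it has finitely many multiple points. Let $\chi_1(\theta)\ge0$ be periodic, zero near these points, and equal to $1$ outside short intervals around them. Multiply the metric by $e^{2F}$, where
\[
F=\lambda\,\chi_1(\theta)\,|w|^2\chi_2(w/r)
\]
in Fermi coordinates, $\chi_2$ is a cutoff equal to $1$ near $0$, and $r$ is small. Then $\Gamma$ is still a unit speed geodesic, and $K_+$ becomes $K_+-2\lambda\chi_1$. The first Dirichlet eigenvalue of $-\frac{d^2}{ds^2}-K_+$ on a short interval is positive. So $\Gamma$ is a neck for $\lambda$ large, independently of $r$. Finally $\|F\|_{C^1}\to0$ as $r\to0$.

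On a surface of nonpositive Euler characteristic, take a shortest loop in a nontrivial orientation-preserving free homotopy class. Its first eigenvalue is nonnegative. It equals the first eigenvalue of the underlying prime geodesic $\Gamma$, because the first eigenfunction is the only positive one. The above perturbation then makes $\Gamma$ a neck for every $\lambda>0$, and $F\to0$ in $C^\infty$ as $\lambda\to0$ with $r$ fixed.
\end{proof}

\begin{thebibliography}{MFH26}

\bibitem[Cha09]{Cha} M. Chapouly, Global controllability of nonviscous and viscous Burgers-type equations, \emph{SIAM J. Control Optim.} 48 (2009), 1567--1599.

\bibitem[CKX25]{CKX} J.-M. Coron, J. Krieger and S. Xiang, Wave maps from circle to Riemannian manifold: global controllability is equivalent to homotopy, arXiv:2509.12779.

\bibitem[CM24]{CM} G. Contreras and M. Mazzucchelli, Closed geodesics and the first Betti number, arXiv:2407.02995.

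\bibitem[Cor07]{Coron} J.-M. Coron, \emph{Control and Nonlinearity}, American Mathematical Society, 2007.

\bibitem[CX24]{CX} J.-M. Coron and S. Xiang, Global controllability to harmonic maps of the heat flow from a circle to a sphere, arXiv:2402.08990.

\bibitem[FI96]{FI} A. V. Fursikov and O. Yu. Imanuvilov, \emph{Controllability of Evolution Equations}, Lecture Notes Series 34, Seoul National University, 1996.

\bibitem[Gou12]{Gou} A. Gournay, A Runge approximation theorem for pseudo-holomorphic maps, \emph{Geom. Funct. Anal.} 22 (2012), 311--351.

\bibitem[Has72]{Has} H. Hasimoto, A soliton on a vortex filament, \emph{J. Fluid Mech.} 51 (1972), 477--485.

\bibitem[Hel78]{Hel} S. Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978.

\bibitem[JT26]{JT} C. Jiao and H. M. Tai, Local exact controllability of Landau--Lifshitz--Gilbert equation, arXiv:2606.18980.

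\bibitem[Kli78]{Kli} W. Klingenberg, \emph{Lectures on Closed Geodesics}, Springer, 1978.

\bibitem[KR71]{KR} B. Kostant and S. Rallis, Orbits and representations associated with symmetric spaces, \emph{Amer. J. Math.} 93 (1971), 753--809.

\bibitem[Liu18]{Liu} Y. Liu, Control of harmonic map heat flow with an external field, preprint, 2018.

\bibitem[LSU68]{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, American Mathematical Society, 1968.

\bibitem[Mar14]{Mar} F. Marbach, Small time global null controllability for a viscous Burgers' equation despite the presence of a boundary layer, \emph{J. Math. Pures Appl.} 102 (2014), 364--384.

\bibitem[MFH26]{MFH} D. Mukherjee, K. Fahim and E. Hausenblas, Sphere constraints and harmonic map flow: controllability and reachability by low-mode forcing, arXiv:2607.05687.

\bibitem[Ott85]{Ott} S. K. Ottarsson, Closed geodesics on Riemannian manifolds via the heat flow, \emph{J. Geom. Phys.} 2 (1985), 49--72.

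\bibitem[Xia26]{Xiang} S. Xiang, Controlled harmonic map heat flow and blow-up from the disk to the sphere, arXiv:2609.10129.

\end{thebibliography}

\end{document}
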